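\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clV}{\mathcal{V}}
\newcommand{\clW}{\mathcal{W}}
\newcommand{\clX}{\mathcal{X}}
\newcommand{\clY}{\mathcal{Y}}
\newcommand{\clZ}{\mathcal{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator*{\bbE}{\mathbb{E}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfP}{\mathsf{P}}
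\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{\mathrm{R}^{\parallel}}
\newcommand{\bom}{\bar{\omega}}

\allowdisplaybreaks

\title{The Strong Direct Product Property Fails\\ for Simultaneous Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is no strong direct product theorem for randomized simultaneous message passing (SMP) with public coins, although this model has a direct sum theorem. For every $\delta>0$ there are partial Boolean functions $f$, of arbitrarily large complexity $C=\Rs_{1/3}(f)$, such that for all large $k$,
\[ \Rs_{1-2^{-\delta k}}(f^k)\ \leq\ k\cdot\frac{C}{2^{\Omega(\sqrt{\delta\log C})}}. \]
Here $\Rs_\eps$ is public-coin SMP complexity with worst-case error $\eps$, and $f^k$ consists of $k$ instances of $f$. The saving exceeds every polylogarithmic factor, and the same functions refute a strong XOR lemma. This separates SMP from the one-way and bounded-round models, where strong direct product theorems hold.

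For relations the saving can be exponential, and we determine the form of the direct product theorem that survives. If a relation has complexity at least a large constant times $c$, then any protocol for $k$ instances that uses $c$ bits per instance succeeds with probability at most
\[ 2^{-k/2^{O(c)}}. \]
Conversely, there are relations of complexity $2^{\Omega(c)}$ for which $c$ bits per instance give success probability $2^{-k/2^{\Omega(c)}}$. The counterexamples are built on a game of Feige and Verbitsky \cite{FV02}. The matching theorem combines anchored distributions \cite{BVY17, JK20} with cloning of the players.
\end{abstract}

\section{Introduction}
Suppose that one instance of a problem costs $C$ units of some resource. What can be achieved on $k$ unrelated instances with a budget far below $kC$? A \emph{direct sum theorem} says that such a budget does not suffice to solve all the instances reliably. A \emph{strong direct product theorem} says that the chance of solving all of them is at most $2^{-\Omega(k)}$, with a universal constant in the exponent. The first statement leaves room for an algorithm that makes one gamble on behalf of many instances, and solves all of them cheaply when the gamble pays off. The second statement excludes such algorithms.

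This paper concerns the \emph{simultaneous message passing} (SMP) model of communication \cite{Yao79}. Alice holds $x$ and Bob holds $y$. Each sends a single message to a referee, who sees neither input and must produce a valid output for $(x,y)$. All three parties see a common random string. The cost is the length of the messages, and correctness is required on every input.

Direct sum questions are well understood here. Chakrabarti, Shi, Wirth and Yao \cite{CSWY01} introduced information cost in order to study them for SMP protocols. Direct sum theorems for arbitrary relations were then proved for several kinds of shared resource by Jain, Radhakrishnan and Sen \cite{JRS03, JRS08} and by Jain and Klauck \cite{JK09}. The same method handles public coins (Fact \ref{direct-sum} below).

In the neighbouring models, direct sum theorems have been upgraded to direct product theorems. This was done for one-way public-coin protocols by Jain \cite{Jain15}, and for a bounded number of rounds by Jain, Pereszl\'enyi and Yao \cite{JPY16} and by Braverman, Rao, Weinstein and Yehudayoff \cite{BRWY13a}. The latter authors also obtained a weaker theorem for unboundedly many rounds \cite{BRWY13b}. Jain and Kundu \cite{JK20} proved a direct product theorem for one-way quantum protocols with entanglement. The counterexamples of Shaltiel \cite{Sha03} concern average-case complexity, and rely on input distributions under which many instances are easy.

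For public-coin SMP we know of neither a general direct product theorem nor a counterexample in the literature. Public coins are needed for the question to be interesting. Without them, equality on $n$ bits costs $\Omega(\sqrt n)$ \cite{NS96, BK97}. Yet the players can privately guess the same short hash seed with probability $1/\mathrm{poly}(nk)$, and then decide $k$ equalities with $O(k\log k+\log n)$ bits. With public coins there is no seed left to guess.

Direct product theorems are usually proved by the method that Raz \cite{Raz98} and Holenstein \cite{Hol09} developed for parallel repetition of two-player games. Raz's exponent deteriorates with the length of the answers, and Feige and Verbitsky \cite{FV02} showed that some such loss is necessary. In one-way and two-way communication the relevant answer is the output of the protocol, so the loss disappears for Boolean functions. We show that in the SMP model it does not disappear.

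\subsection{Our results}
We write $\Rs_\eps(f)$ for the public-coin SMP complexity of $f$ with worst-case error $\eps$, and $f^k$ for the problem of solving $k$ instances of $f$. Our first result is a counterexample with one-bit outputs.

\begin{restatable}{theorem}{boolean}
\label{thm:boolean}
For all integers $n,t\geq2$ there is a partial Boolean function $f$, with inputs of length $2^{O(n\log(nt))}$ and with $\Rs_{1/3}(f)>t$, that has the following property. For every $k$ there is a public-coin SMP protocol for $f^k$ of cost at most
\[ \frac4t\cdot k\cdot\Rs_{1/3}(f) \]
which succeeds on every input with probability at least $(200t^2)^{-\lceil k/n\rceil}$. Moreover, the referee either outputs $k$ correct answers or declares failure.
\end{restatable}

The parameter $t$ is the factor saved, and $n$ is the number of instances that share one gamble. The two can be chosen independently.

\begin{cor}\label{cor:gap}
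For every $0<\delta<1$ there are partial Boolean functions $f$, with $C=\Rs_{1/3}(f)$ arbitrarily large, such that for all large $k$,
\[ \Rs_{1-2^{-\delta k}}(f^k)\ \leq\ k\cdot\frac{C}{2^{\Omega(\sqrt{\delta\log C})}}. \]
At the same cost, the XOR of the $k$ values of $f$ can be computed with success probability $\frac12+\frac12\cdot2^{-\delta k}$. The implied constant is absolute.
\end{cor}
\begin{proof}
Take $t\geq\max\{16,1/\delta\}$ and $n=\lceil2\log(200t^2)/\delta\rceil$ in Theorem \ref{thm:boolean}. For $k\geq n$ the success probability is at least $2^{-\delta k}$. Since $C$ is at most the input length, $\log C=O(n\log(nt))=O(\delta^{-1}\log^2t)$. Hence $t/4\geq\sqrt t\geq2^{\Omega(\sqrt{\delta\log C})}$. For the XOR, the referee outputs a random bit upon failure.
\end{proof}

The inputs in our construction have length polynomial in $C$. So a direct product theorem cannot be rescued by allowing a polylogarithmic loss in the communication, or an exponent that depends on the size of the output alphabet.

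For relations, the saving can be exponential while the success probability decays extremely slowly.

\begin{restatable}{theorem}{relation}
\label{thm:relation}
For every integer $t\geq2$ there is a relation $g$ with $\Rs_{9/10}(g)>2t$ that has the following property. For every $k$ there is a public-coin SMP protocol for $g^k$ of cost at most $k(4\log t+25)$ which succeeds on every input with probability at least $(200t^2)^{-\lceil k/t\rceil}$.
\end{restatable}

In terms of the cost $c=4\log t+25$ per instance, one instance needs $2^{\Omega(c)}$ bits, and $k\geq t$ instances are solved with probability $2^{-k/2^{\Omega(c)}}$. Our last theorem shows that this decay is the slowest possible.

\begin{restatable}{theorem}{dpt}
\label{thm:dpt}
There is an absolute constant $\Lambda$ such that the following holds for every relation $f\subseteq\clX\times\clY\times\clZ$, every $0<\eps<1$ and every $c\geq1$. If $\Rs_\eps(f)>\Lambda c/\eps^2$, then for every $k$, any public-coin SMP protocol for $f^k$ of cost at most $ck$ has worst-case success probability at most $2^{-\delta k}$, where
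\[ \delta=2^{-\Lambda c/\eps^2}. \]
\end{restatable}

The exponent does not depend on the sizes of $\clX$, $\clY$ or $\clZ$. By Theorems \ref{thm:relation} and \ref{thm:dpt}, for constant $\eps\leq9/10$ the best exponent valid for all relations is $2^{-\Theta(c)}$.

Some questions remain open. The function in Theorem \ref{thm:boolean} is partial, and we have no counterexample among total Boolean functions. We do not know whether the saving for Boolean functions can be polynomial. Our lower bounds are for classical protocols only.

\subsection{Proof overview}
The standard proof of a direct product theorem conditions on the inputs and outputs of a few coordinates, and then embeds a fresh instance in another coordinate. In an interactive protocol, each message can be sampled given the previous ones. In an SMP protocol the two messages must be sampled separately. But the output depends on both messages, so conditioning on it can correlate them in a way that the players cannot reproduce. Our counterexamples exploit this.

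\begin{itemize}
\item \emph{A game with cheap repetitions.} Following \cite{FV02}, let $G$ be a random bipartite graph of density $p\approx1/t^2$ whose vertices are $n$-tuples of questions. On questions $x$ and $y$, the players must name adjacent tuples that contain $x$ and $y$ in the same position. Given $n$ questions each, they simply name their own tuples, and win all $n$ games with probability about $p$. Given one question each, they rarely win, even if each may name $t$ candidates. We add public random shifts, so that the first statement holds on every input.

\item \emph{From the game to a relation.} An SMP referee could learn $x$ and $y$ and find an edge by himself. To prevent this, we give each player a random table with one row for each possible answer, and ask for the contents of two adjacent rows. A message of length $C$ says something substantial about only $O(C/\ell)$ rows of length $\ell$. These rows form a list of candidates for the game.

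\item \emph{From the relation to a Boolean function.} We promise that every pair of adjacent rows encodes the same bit. The encoding hashes Alice's row with a seed known only to Bob, and Bob's row with a seed known only to Alice. Since the seeds are hidden, a player who sends only part of a row reveals almost nothing about its hash. A Fourier expansion of the promise shows that the bit stays hidden unless the two lists contain an edge. The rows are now longer than the number of answers in the game, which is why the saving is smaller than for relations.
\end{itemize}

To prove Theorem \ref{thm:dpt}, we let the players sample no messages at all. We run $t=2^{O(c)}$ copies of Alice against $t$ copies of Bob, condition on the success of all $t^2$ pairs, and publish the resulting $2t$ messages. On a fresh input, each player sends only the index of one published message. The proof has three steps.
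\begin{enumerate}
\item If the protocol succeeds with probability $p$, then all pairs succeed with probability at least $p^{t^2}$. This is Sidorenko's inequality for complete bipartite graphs \cite{Sid93}. Cloning of this kind was recently used for multiplayer parallel repetition \cite{BM26, Gem26, Mit26}.
\item The hard distribution for one instance need not be a product distribution. In each coordinate we therefore draw a correlated pair of inputs, give it to a sparse random set of copies, and give independent inputs to the others. This is a form of the anchoring of Bavarian, Vidick and Yuen \cite{BVY17}. The observation that a worst-case protocol may be run on an anchored version of the hard distribution is used in \cite{JK20}. Anchoring makes the published data nearly independent of the correlated pair.
\item Each message carries about $c$ bits per coordinate, so $2^{O(c)}$ messages are enough to cover almost all inputs. This is a soft covering argument \cite{Wyn75}, which we carry out under the conditioned distribution by a second moment computation.
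\end{enumerate}

%-------------------------------------------

\section{Preliminaries}
All sets are finite and logarithms are to base 2.

\subsection{Information theory}
For a distribution $\sfP$ on several variables, $\sfP_X$ is the marginal of $X$ and $\sfP_{Y|X}$ is the conditional distribution of $Y$ given $X$. We write $\sfD(\sfQ\Vert\sfP)$ for relative entropy and $\sfI$ for mutual information. Conditional relative entropy is
\[ \sfD(\sfQ_{Y|X}\Vert\sfP_{Y|X})=\bbE_{x\sim\sfQ_X}\sfD(\sfQ_{Y|X=x}\Vert\sfP_{Y|X=x}). \]
We use the chain rule and data processing freely. They and the next three facts are standard \cite{CT06}.

\begin{fact}\label{cond}
If $\sfQ$ is $\sfP$ conditioned on an event $\clE$, then $\sfD(\sfQ\Vert\sfP)=\log(1/\sfP(\clE))$. If $X_1,\ldots,X_k$ are independent under $\sfP$, then $\sum_i\sfD(\sfQ_{X_i}\Vert\sfP_{X_i})\leq\sfD(\sfQ\Vert\sfP)$ for every $\sfQ$.
\end{fact}

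\begin{fact}[Pinsker's inequality]\label{pinsker}
$\Vert\sfQ-\sfP\Vert_1\leq\sqrt{2\,\sfD(\sfQ\Vert\sfP)}$.
\end{fact}

\begin{fact}\label{binary}
For every event $\clE$, $\sfD(\sfQ\Vert\sfP)\geq\sfQ(\clE)\log(1/\sfP(\clE))-1$.
\end{fact}

\begin{fact}\label{atoms}
Let $\sfU$ be uniform on $\{0,1\}^\ell$, let $\sfQ$ be any distribution on this set, and let $H=\{u:\sfQ(u)>\theta\}$. Then $\sfD(\sfQ\Vert\sfU)\geq(\ell+\log\theta-2)\,\sfQ(H)$.
\end{fact}
\begin{proof}
We have
\[ \sfD(\sfQ\Vert\sfU)=\sum_u\left[\sfQ(u)\log\frac{\sfQ(u)}{\sfU(u)}-(\sfQ(u)-\sfU(u))\log e\right]. \]
Every summand is nonnegative, and for $u\in H$ the summand is at least $\sfQ(u)(\ell+\log\theta-\log e)$.
\end{proof}

\subsection{Hashing}
Let $\bbF$ be the field with $2^w$ elements, and let $\mathrm{Tr}:\bbF\to\bbF_2$ be the trace. We regard a string $\alpha\in\bbF^w$, which has $w^2$ bits, as a polynomial of degree less than $w$. For a \emph{seed} $\sigma=(z,\gamma)\in\bbF^2$, put
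\[ h_\sigma(\alpha)=\mathrm{Tr}(\gamma\cdot\alpha(z))\in\bbF_2. \]
This is the usual small-bias family obtained from Reed--Solomon and Hadamard codes (see \cite{AGHP92}). Each $h_\sigma$ is additive, and for $\alpha\neq0$ and uniform $\sigma$,
\[ \bbE_\sigma(-1)^{h_\sigma(\alpha)}=\Pr_z[\alpha(z)=0]\in[0,w2^{-w}]. \]
We need a signed version of the leftover hash lemma \cite{ILL89}.

\begin{fact}\label{hash}
Let $W\in\bbF^w$ and $\Phi\in[-1,1]$ be jointly distributed. Suppose that $\Phi=0$ whenever $W$ takes a value whose probability exceeds $\theta$. Then
\[ \bbE_\sigma\left|\bbE\left[\Phi\cdot(-1)^{h_\sigma(W)}\right]\right|\leq\sqrt{\theta+w2^{-w}}. \]
\end{fact}
\begin{proof}
Let $\phi(\alpha)=\bbE[\Phi\cdot\one(W=\alpha)]$. Then $\sum_\alpha|\phi(\alpha)|\leq1$ and $\max_\alpha|\phi(\alpha)|\leq\theta$. By Cauchy--Schwarz, the square of the left side is at most
\[ \sum_{\alpha,\alpha'}\phi(\alpha)\phi(\alpha')\bbE_\sigma(-1)^{h_\sigma(\alpha-\alpha')}\leq\sum_\alpha\phi(\alpha)^2+w2^{-w}\leq\theta+w2^{-w}. \qedhere \]
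\end{proof}

\subsection{Simultaneous communication}
A relation $f\subseteq\clX\times\clY\times\clZ$ is assumed to have at least one valid output for each input. An output for $f^k$ is valid if it is valid in each of the $k$ coordinates. A partial Boolean function is the relation in which both outputs are valid outside the promise. Thus a protocol for $f^k$ must be correct on the promised coordinates even when other coordinates violate the promise. Theorem \ref{thm:dpt} uses this convention. The protocols in Theorem \ref{thm:boolean} meet it, so that theorem also holds if all coordinates are assumed to satisfy the promise.

\begin{definition}
A deterministic SMP protocol of cost $C$ consists of message functions $\clX\to\{0,1\}^C$ and $\clY\to\{0,1\}^C$, and a referee function from pairs of messages to $\clZ$. A public-coin protocol of cost $C$ is a distribution over such protocols. $\Rs_\eps(f)$ is the least cost of a public-coin protocol whose output is valid with probability at least $1-\eps$ on every input.
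\end{definition}

\begin{fact}[Yao's principle, \cite{Yao77}]\label{yao}
$\Rs_\eps(f)\leq C$ if and only if, for every distribution $\mu$ on $\clX\times\clY$, some deterministic protocol of cost $C$ has error at most $\eps$ under $\mu$.
\end{fact}

The next fact is not used in our proofs. We record it because it shows that the counterexamples must have small success probability.

\begin{fact}[Direct sum]\label{direct-sum}
For all $\eps,\zeta>0$ and all $k$, $\Rs_{\eps+\zeta}(f)=O\big((\Rs_\eps(f^k)/k+1)/\zeta\big)$.
\end{fact}
\begin{proof}
We follow \cite{CSWY01, JRS08}. Fix $\mu$ and a protocol for $f^k$ of cost $ck$ and error $\eps$. The players put their inputs in a public random coordinate, and privately fill the other coordinates with independent samples from their marginals of $\mu$. Each player's $k$ inputs are independent. So, given the public coins, each message has mutual information at most $c$ with that player's real input, on average. By \cite{HJMR10}, a message with mutual information $I$ can be conveyed exactly using shared coins and $O(I+1)$ bits in expectation. Do this for the two messages with independent coins, truncate by Markov's inequality, and apply Fact \ref{yao}.
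\end{proof}

%-------------------------------------------

\section{Proof of the counterexample for Boolean functions}\label{sec:boolean}
This section proves Theorem \ref{thm:boolean}, which we restate.
\boolean*

Set
\[ p=\frac1{100t^2},\qquad N=(100nt)^2,\qquad K=n\log N+2. \]
Since $2\log(100nt)+2\leq100nt$, we have $K\leq100n^2t=N/(100t)$.

\begin{lemma}\label{graph}
There is a set $G\subseteq\bbZ_N^n\times\bbZ_N^n$ of density at least $p/2$ such that for all $A,B\subseteq\bbZ_N^n$,
\[ |G\cap(A\times B)|\leq2p|A||B|+K(|A|+|B|). \]
\end{lemma}
\begin{proof}
Put each pair in $G$ independently with probability $p$. Fix $A,B$ of sizes $a,b\geq1$. Then
\[ \bbE\,2^{|G\cap(A\times B)|}=(1+p)^{ab}\leq2^{2pab}. \]
So the inequality fails for $A,B$ with probability at most $2^{-K(a+b)}=(4N^n)^{-(a+b)}$. There are at most $N^{n(a+b)}$ pairs of sets of these sizes, and the total failure probability is at most $\sum_{a,b\geq1}4^{-(a+b)}=1/9$. By Chebyshev's inequality, the density is below $p/2$ with probability at most $4/(pN^{2n})<1/2$.
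\end{proof}

Fix such a $G$. A \emph{label} is an element $(i,r,r',u)$ of
\[ \clL=[n]\times\bbZ_N\times\bbZ_N\times\bbZ_N^n. \]
Let $s=|\clL|=nN^{n+2}$. For questions $x,y\in\bbZ_N$, the winning pairs of labels are
\[ \Gamma_{xy}=\Big\{\big((i,r,r',u),(i,r,r',v)\big)\ :\ (u,v)\in G,\ \ u_i=x+r,\ \ v_i=y+r'\Big\}. \]
Any $i$ and any $(u,v)\in G$ give exactly one element of $\Gamma_{xy}$, so this set is never empty. The following lemma contains all that we need to know about this game.

\begin{lemma}\label{game}
\leavevmode
\begin{enumerate}[(i)]
\item For every $k$, using public coins and no communication, Alice can compute labels $a_1,\ldots,a_k$ from $x_1,\ldots,x_k$, and Bob can compute labels $b_1,\ldots,b_k$ from $y_1,\ldots,y_k$, such that for all questions
\[ \Pr\big[(a_j,b_j)\in\Gamma_{x_jy_j}\text{ for all }j\big]\geq(200t^2)^{-\lceil k/n\rceil}. \]
\item Let $x,y$ be uniform in $\bbZ_N$, and let $J_A,J_B$ be random subsets of $\clL$ with $\bbE|J_A|\leq t$ and $\bbE|J_B|\leq t$. If $(x,J_A)$ is independent of $(y,J_B)$, then
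\[ \Pr\big[\Gamma_{xy}\cap(J_A\times J_B)\neq\emptyset\big]\leq\frac1{25}. \]
\end{enumerate}
\end{lemma}

We now define $f$. Let $w=4s^2$ and $\ell=w^2=16s^4$, and let $\bbF$ be the field with $2^w$ elements.
\begin{itemize}
\item Alice has a question $x\in\bbZ_N$, a seed $\sigma_e\in\bbF^2$ for each $e\in\clL^2$, and a table $\alpha=(\alpha_a)_{a\in\clL}$ with rows $\alpha_a\in\bbF^w$.
\item Bob has a question $y\in\bbZ_N$, a seed $\sigma'_e\in\bbF^2$ and a bit $\xi_e$ for each $e\in\clL^2$, and a table $\beta=(\beta_b)_{b\in\clL}$ with rows $\beta_b\in\bbF^w$.
\end{itemize}
The \emph{value} of a pair $e=(a,b)$ is the bit
\[ \mathrm{val}(e)=h_{\sigma'_e}(\alpha_a)\oplus h_{\sigma_e}(\beta_b)\oplus\xi_e. \]
The promise is that all $e\in\Gamma_{xy}$ have the same value, and $f$ is that value.

We call $S_A=(x,\sigma)$ and $S_B=(y,\sigma',\xi)$ the \emph{short parts} of the inputs. Each has at most $\lceil\log N\rceil+8s^4+s^2\leq\ell$ bits, and each row has exactly $\ell$ bits. So each input has at most $(s+1)\ell=2^{O(n\log(nt))}$ bits.

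To prove the lower bound we isolate the rows about which a message is informative. Arguments of this type are familiar from lifting theorems \cite{GPW17}.

\begin{definition}
Let $\alpha=(\alpha_a)_{a\in\clL}$ be a uniformly random table of $\ell$-bit rows, let $S$ be independent of $\alpha$, and let $M$ be a function of $(S,\alpha)$. At a given outcome, row $a$ is \emph{$\theta$-heavy} if the value taken by $\alpha_a$ has probability greater than $\theta$ conditioned on the values taken by $S$ and $M$.
\end{definition}

\begin{lemma}\label{heavy}
If $M\in\{0,1\}^C$ and $\ell+\log\theta>2$, then the expected number of $\theta$-heavy rows is at most $C/(\ell+\log\theta-2)$.
\end{lemma}

Let $\lambda$ be the uniform distribution on all inputs, whether or not they satisfy the promise. Fix a deterministic protocol with messages $M_A,M_B$, and put $\theta=2^{-w}$. Let $J_A$ be the set of $\theta$-heavy rows of $\alpha$ with respect to $(S_A,M_A)$ under $\lambda$. Let $J_B$ be the corresponding set for $\beta$ and $(S_B,M_B)$. Then $J_A$ is a function of Alice's input and $J_B$ is a function of Bob's. For $T\subseteq\clL^2$, put
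\[ \chi_T=\prod_{e\in T}(-1)^{\mathrm{val}(e)},\qquad\text{and let}\qquad\eta=2^s\sqrt{(w+1)2^{-w}}. \]

\begin{lemma}\label{fourier}
Let $T\subseteq\clL^2$, let $e=(a,b)\in T$, and let $\Phi$ be a function of the inputs with $|\Phi|\leq1$. Then $|\bbE_\lambda[\Phi\chi_T]|\leq\eta$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Phi$ is determined by $(S_A,M_A,J_A)$ and Bob's input, and vanishes when $a\in J_A$.
\item $\Phi$ is determined by $(S_B,M_B,J_B)$ and Alice's input, and vanishes when $b\in J_B$.
\item $\Phi$ is determined by $(S_A,J_A)$ and Bob's input.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and then prove the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
For $k$ instances, the players choose labels as in Lemma \ref{game}(i). For instance $j$, Alice sends her short part and row $a_j$ of her table, and Bob sends his short part and row $b_j$ of his table. The cost is at most $2\ell k$. The referee now knows all the questions, so he can recompute the labels. If $(a_j,b_j)\in\Gamma_{x_jy_j}$ for all $j$, he outputs the values of these pairs, and these outputs are all correct. Otherwise he declares failure. The theorem will therefore follow from
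\begin{equation}\label{eq:lower}
\Rs_{1/3}(f)>t\ell/2.
\end{equation}

For $z\in\{0,1\}$, let $\mu_z$ be the following distribution. Draw everything uniformly except the bits $\xi_e$ with $e\in\Gamma_{xy}$, and set these so that $\mathrm{val}(e)=z$. Then $f=z$ on the support of $\mu_z$. The density of $\mu_z$ with respect to $\lambda$ is
\begin{equation}\label{eq:density}
\prod_{e\in\Gamma_{xy}}\left(1+(-1)^{\mathrm{val}(e)+z}\right)=1+\sum_{\emptyset\neq T\subseteq\clL^2}(-1)^{z|T|}\cdot\one(T\subseteq\Gamma_{xy})\cdot\chi_T.
\end{equation}
The sum has fewer than $2^{s^2}$ terms.

Consider a deterministic protocol of cost $t\ell/2$ with output $Z\in\{0,1\}$, and define $J_A,J_B$ as above. Since $\ell-w-2\geq\ell/2$, Lemma \ref{heavy} gives $\bbE_\lambda|J_A|\leq t$ and $\bbE_\lambda|J_B|\leq t$. Let $\clH$ be the event that $\Gamma_{xy}$ meets $J_A\times J_B$. The two inputs are independent under $\lambda$, so Lemma \ref{game}(ii) gives $\lambda(\clH)\leq1/25$. The function $\one(\clH)\one(T\subseteq\Gamma_{xy})$ falls under case (iii) of Lemma \ref{fourier}. Hence by \eqref{eq:density},
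\begin{equation}\label{eq:hit}
\mu_1(\clH)\leq\frac1{25}+2^{s^2}\eta.
\end{equation}

Next fix a nonempty $T$ and some $e=(a,b)\in T$, and consider
\[ \Phi=Z\cdot\one(\clH^c)\cdot\one(T\subseteq\Gamma_{xy}). \]
This function is determined by $(S_A,M_A,J_A,S_B,M_B,J_B)$. If $\Phi\neq0$, then $e\in\Gamma_{xy}$ and $\clH$ fails, so $a\notin J_A$ or $b\notin J_B$. Thus $\Phi\cdot\one(a\notin J_A)$ falls under case (i) of Lemma \ref{fourier}, and $\Phi\cdot\one(a\in J_A)$ falls under case (ii). This gives $|\bbE_\lambda[\Phi\chi_T]|\leq2\eta$. By \eqref{eq:density}, for both values of $z$,
\begin{equation}\label{eq:nohit}
\left|\bbE_{\mu_z}[Z\cdot\one(\clH^c)]-\bbE_\lambda[Z\cdot\one(\clH^c)]\right|\leq2\cdot2^{s^2}\eta.
\end{equation}
We have $2^{s^2}\eta=2^{s-s^2}\sqrt{4s^2+1}<1/100$, since $s\geq5$. Combining \eqref{eq:hit} and \eqref{eq:nohit},
\[ \bbE_{\mu_1}Z-\bbE_{\mu_0}Z\leq\frac1{25}+5\cdot2^{s^2}\eta<\frac13. \]
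So the protocol errs with probability greater than $1/3$ under $(\mu_0+\mu_1)/2$. Fact \ref{yao} gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{game}]
For (i), first take $k=n$. The players publicly draw uniform $r,r'\in\bbZ_N^n$. Alice sets $u=(x_1,\ldots,x_n)+r$ and $a_i=(i,r_i,r'_i,u)$. Bob sets $v=(y_1,\ldots,y_n)+r'$ and $b_i=(i,r_i,r'_i,v)$. If $(u,v)\in G$, then $(a_i,b_i)\in\Gamma_{x_iy_i}$ for every $i$. Whatever the questions are, $(u,v)$ is uniform, so this has probability at least $p/2=1/(200t^2)$. For general $k$, pad with questions equal to $0$ and treat $\lceil k/n\rceil$ blocks with independent coins.

For (ii), write $J_A=J_A(x,\omega)$ and $J_B=J_B(y,\omega')$ with $x,y,\omega,\omega'$ mutually independent. Fix $\omega$ and $\omega'$, and let
\[ t_A=\sum_x|J_A(x,\omega)|,\qquad t_B=\sum_y|J_B(y,\omega')|. \]
For each triple $\varphi=(i,r,r')$, define
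\[ A_\varphi=\{u:(\varphi,u)\in J_A(u_i-r,\omega)\},\qquad B_\varphi=\{v:(\varphi,v)\in J_B(v_i-r',\omega')\}. \]
Then $\sum_\varphi|A_\varphi|\leq t_A$ and $\sum_\varphi|B_\varphi|\leq t_B$.

Suppose that $\Gamma_{xy}$ meets $J_A(x,\omega)\times J_B(y,\omega')$ in the pair $((\varphi,u),(\varphi,v))$. Then $(u,v)\in G\cap(A_\varphi\times B_\varphi)$, and $(\varphi,u,v)$ determines $(x,y)$. By Lemma \ref{graph}, the number of such $(x,y)$ is at most
\[ \sum_\varphi|G\cap(A_\varphi\times B_\varphi)|\leq2p\,t_At_B+K(t_A+t_B). \]
As functions of $\omega$ and $\omega'$, the quantities $t_A$ and $t_B$ are independent, and each has mean at most $Nt$. So the probability in question is at most $2pt^2+2Kt/N\leq1/50+1/50$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{heavy}]
The rows are independent given $S$, so $\sum_a\sfI(\alpha_a:M|S)\leq\sfI(\alpha:M|S)\leq C$. Each term $\sfI(\alpha_a:M|S)$ is the expected relative entropy between the distribution of $\alpha_a$ given $(S,M)$ and the uniform distribution. By Fact \ref{atoms}, it is at least $(\ell+\log\theta-2)\Pr[\text{row }a\text{ is }\theta\text{-heavy}]$.
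\end{proof}

\begin{proof}[Proof of Lemma \ref{fourier}]
Consider case (i). We can write $\chi_T=\chi'\cdot\psi$, where $\chi'$ is a sign determined by $S_A$ and Bob's input, and
\[ \psi=\prod_{e'=(a',b')\in T}(-1)^{h_{\sigma'_{e'}}(\alpha_{a'})}. \]
Condition on $S_A$ and on Bob's input; the table $\alpha$ remains uniform. On each event $\{M_A=m,\ J_A=J\}$, the factor $\Phi\chi'$ is a constant in $[-1,1]$, and it is zero if $a\in J$. Therefore
\begin{equation}\label{eq:split}
|\bbE_\lambda[\Phi\chi_T]|\leq\bbE_{S_A,\sigma'}\sum_m\ \sum_{J\not\ni a}\left|\bbE_\alpha\big[\one(M_A=m,\ J_A=J)\cdot\psi\big]\right|.
\end{equation}
Now fix $S_A$, $m$, a set $J\not\ni a$, and all of Bob's seeds except $\sigma'_e$. Let $\psi'$ be $\psi$ without the factor belonging to $e$. We apply Fact \ref{hash} to the distribution of $\alpha$ given $S_A$ and $M_A=m$, with $W=\alpha_a$ and with $\one(J_A=J)\psi'$ as the bounded variable. This variable does not depend on $\sigma'_e$. It vanishes when $\alpha_a$ takes a value of conditional probability greater than $\theta$, because then $a\in J_A$. So the average over $\sigma'_e$ of the term $(m,J)$ in \eqref{eq:split} is at most
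\[ \Pr[M_A=m\,|\,S_A]\cdot\sqrt{\theta+w2^{-w}}. \]
Summing over $m$ and over at most $2^s$ sets $J$ gives $\eta$.

Case (ii) is the same with the players exchanged. The bits $\xi_e$ belong to $S_B$, so they are absorbed in $\chi'$.

In case (iii) we split only according to the value of $J_A$, and sum over all $J$. Fact \ref{hash} is applied to the uniform distribution of $\alpha$. Every value of $\alpha_a$ then has probability $2^{-\ell}\leq\theta$, so no vanishing condition is needed.
\end{proof}

%-------------------------------------------

\section{Proof of the counterexample for relations}
This section proves Theorem \ref{thm:relation}.
\relation*

When the referee may be asked to output the rows themselves, no hashing is needed, and the rows can have constant length. Take the labels $\clL$ and the sets $\Gamma_{xy}$ of Section \ref{sec:boolean} with $n=t$, so that $N=10^4t^4$. Alice has $x\in\bbZ_N$ and a table $\alpha$ with a $10$-bit row for each label. Bob has $y\in\bbZ_N$ and a table $\beta$ of the same shape. The valid outputs of $g$ are the tuples
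\[ (a,b,\alpha_a,\beta_b)\qquad\text{with }(a,b)\in\Gamma_{xy}. \]

\begin{proof}[Proof of Theorem \ref{thm:relation}]
For $k$ instances, the players choose labels by Lemma \ref{game}(i). For each instance they send the question and the chosen row, which takes $\lceil\log N\rceil+10\leq4\log t+25$ bits. The referee recomputes the labels and outputs them together with the rows. The success probability is as claimed.

For the lower bound, take uniform inputs and a deterministic protocol of cost $2t$. Put $\theta=1/64$. Let $J_A$ be the set of $\theta$-heavy rows of $\alpha$ with respect to $(x,M_A)$, and let $J_B$ be the set of $\theta$-heavy rows of $\beta$ with respect to $(y,M_B)$. By Lemma \ref{heavy} with $\ell=10$, both sets have expected size at most $t$.

Let $(a,b,u,v)$ be the output. If it is valid, then one of three events occurs:
\begin{enumerate}
\item $\Gamma_{xy}$ meets $J_A\times J_B$;
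\item $\alpha_a=u$ and $a\notin J_A$;
\item $\beta_b=v$ and $b\notin J_B$.
\end{enumerate}
The first has probability at most $1/25$ by Lemma \ref{game}(ii). For the second, condition on $x$, $M_A$ and Bob's input. This fixes $a$ and $u$, and the distribution of $\alpha$ is its distribution given $(x,M_A)$. If $\alpha_a=u$ has conditional probability greater than $\theta$, the event is impossible, by the definition of $J_A$. Otherwise its probability is at most $\theta$. The third event is symmetric.

The protocol thus succeeds with probability at most $1/25+2/64<1/10$, and Fact \ref{yao} gives $\Rs_{9/10}(g)>2t$.
\end{proof}

%-------------------------------------------

\section{Proof of the direct product theorem}
This section proves Theorem \ref{thm:dpt}.
\dpt*

Let $L$ be defined by $\log(L/2)=\lceil7200c/\eps^2\rceil$, let $t$ be the least power of two with $t\geq600L/\eps^2$, and put
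\[ \delta_0=\frac{\eps^4}{10^9\,t^6}. \]
For a suitable absolute constant $\Lambda$ we have $\log t\leq\Lambda c/\eps^2$ and $\delta_0\geq2^{-\Lambda c/\eps^2}$. Suppose that some protocol for $f^k$ of cost at most $ck$ has worst-case success probability at least $2^{-\delta_0k}$. Fix any distribution $\mu$ on $\clX\times\clY$. We shall construct a protocol for $f$ of cost $\log t$ with error at most $\eps$ under $\mu$. By Fact \ref{yao}, this proves the theorem.

Let $\clA$ and $\clB$ be disjoint sets of size $t$, indexing copies of Alice and of Bob, and let $\clV=\clA\cup\clB$. For $d=(x,y)$, write $d^v=x$ if $v\in\clA$ and $d^v=y$ if $v\in\clB$. Let $\mu^v$ be the distribution of $d^v$ for $d\sim\mu$. We define a distribution $\sfP$ by doing the following independently for each $j\in[k]$.
\begin{itemize}
\item Draw $D_j\sim\mu$.
\item Draw a set $F_j\subseteq\clV$ that contains each $v$ independently with probability $1/(2t)$.
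\item For $v\in F_j$ put $U_j^v=D_j^v$. For $v\notin F_j$ draw $U^v_j\sim\mu^v$ independently.
\end{itemize}
Copy $v$ has the input $U^v=(U_1^v,\ldots,U_k^v)$, and we write $U_j=(U_j^v)_{v\in\clV}$. Given $D=(D_1,\ldots,D_k)$, all the $U^v_j$ are independent.

The pair $(U^a,U^b)$ has the same distribution for all $a\in\clA$ and $b\in\clB$. Fix the public coins so that the protocol succeeds with probability at least $2^{-\delta_0k}$ under this distribution. Let $M^v$ be the message of copy $v$, and let $M=(M^v)_{v\in\clV}$. Let $\clW$ be the event that for all $a\in\clA$ and $b\in\clB$, the referee's output on $(M^a,M^b)$ is valid for $(U^a,U^b)$.

Let $p_D$ be the success probability of one pair given $D$. Given $D$ and the inputs of Bob's copies, Alice's copies are independent and identically distributed. By Jensen's inequality, $\sfP(\clW|D)$ is at least the $t$-th power of the conditional probability that one copy of Alice succeeds with all copies of Bob. The same argument on Bob's side bounds that probability below by $p_D^t$. One more application of Jensen's inequality gives
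\[ \sfP(\clW)\geq\bbE\,p_D^{t^2}\geq2^{-t^2\delta_0k}. \]
Let $\sfQ$ be $\sfP$ conditioned on $\clW$. By Fact \ref{cond},
\begin{equation}\label{eq:budget}
\sfD(\sfQ\Vert\sfP)\leq\delta_1k,\qquad\text{where }\delta_1=t^2\delta_0\leq1.
\end{equation}
Put $\tau=\sqrt{2\delta_1}$ and $\kappa=20t^2\tau$. Our choice of $\delta_0$ ensures that $\kappa\leq\eps^2/900$.

Adjoin to both distributions an independent uniform coordinate $I\in[k]$. We write $D_*,F_*,U_*$ for $D_I,F_I,U_I$. The data to be published is
\[ R=(I,\ D_{-I},\ U_{<I},\ M), \]
where $D_{-I}$ omits coordinate $I$. Let $\rho=(i,d_{-i},u_{<i},m)$ be a value of $R$ with $\sfP(\rho)>0$. Let $\lambda^v_\rho(u)$ be the probability that copy $v$ sends $m^v$ when its first $i-1$ inputs are $u^v_{<i}$, its $i$-th input is $u$, and its later inputs are drawn from $\sfP$ given $d_{-i}$. Define the weights
\[ \omega^v_\rho(u)=\frac{\lambda_\rho^v(u)}{\bbE_{u'\sim\mu^v}\lambda^v_\rho(u')},\qquad\bom^v_\rho(u)=\omega^v_\rho(u)\cdot\one\big(\omega^v_\rho(u)\leq L\big). \]
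The denominator is positive because $\sfP(\rho)>0$. Note that $\bbE_{u\sim\mu^v}\omega^v_\rho(u)=1$.

For $F\subseteq\clV$ let $\pi_F=\sfP(F_*=F)$. Since $(1-1/(2t))^{2t}\geq1/4$, we have $\pi_F\geq\frac14(2t)^{-|F|}$. Define a measure $\nu$ on the values of $R$, and an unnormalized average of functions $\phi(\rho,d)$, by
\[ \nu(\rho)=\frac{\sfQ(R=\rho,\ F_*=\emptyset)}{\pi_\emptyset},\qquad\langle\phi\rangle=\sum_{\rho,d}\nu(\rho)\mu(d)\phi(\rho,d). \]
Inside $\langle\cdot\rangle$ we abbreviate $\bom^v_\rho(d^v)$ to $\bom^v$. Let $z_{ab}(\rho)$ be the $i$-th coordinate of the referee's output on $(m^a,m^b)$. The construction rests on the following lemma, which is proved at the end of the section.

\begin{lemma}\label{moments}
Let $q=3c/\log(L/2)$. Then:
\begin{enumerate}[(i)]
\item $|\langle1\rangle-1|\leq4\tau$;
\item $\langle\bom^v\rangle\geq1-4q-12\tau$ for every $v\in\clV$;
\item $\langle\bom^v\bom^{v'}\rangle\leq1+2\kappa$ for all distinct $v,v'\in\clV$;
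\item $\big\langle\bom^a\bom^b\cdot\one\big((d,z_{ab}(\rho))\notin f\big)\big\rangle\leq\kappa$ for all $a\in\clA$ and $b\in\clB$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dpt}]
The protocol for one instance $(x,y)$ is as follows.
\begin{itemize}
\item The public coins select $\rho$ with probability $\nu(\rho)/\langle1\rangle$.
\item Alice sends the index $a\in\clA$ with probability
\[ \frac{\bom^a_\rho(x)}{\max\{t,\ \sum_{a'\in\clA}\bom^{a'}_\rho(x)\}}. \]
With the remaining probability she gives up and sends an arbitrary index.
\item Bob independently chooses $b\in\clB$ in the same way, using $y$.
\item The referee outputs $z_{ab}(\rho)$.
\end{itemize}
The cost is $\log t$.

Let $\Omega_A=\frac1t\sum_{a\in\clA}\bom^a$ and $\Omega_B=\frac1t\sum_{b\in\clB}\bom^b$. Alice gives up with probability $\max\{0,1-\Omega_A\}$, and similarly for Bob. A pair $(a,b)$ is chosen without either giving up with probability at most $\bom^a\bom^b/t^2$. By Lemma \ref{moments}(iv), the error probability $\mathrm{err}$ under $\mu$ satisfies
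\begin{equation}\label{eq:err}
\langle1\rangle\cdot\mathrm{err}\leq\langle|1-\Omega_A|\rangle+\langle|1-\Omega_B|\rangle+\kappa.
\end{equation}
We have $\langle(\bom^a)^2\rangle\leq L\langle\bom^a\rangle\leq L\langle1\rangle\leq2L$. Together with Lemma \ref{moments}(iii), this gives $\langle\Omega_A^2\rangle\leq1+2\kappa+2L/t$. Using parts (i) and (ii) as well,
\begin{align*}
\langle(1-\Omega_A)^2\rangle&=\langle1\rangle-2\langle\Omega_A\rangle+\langle\Omega_A^2\rangle\\
&\leq8q+28\tau+2\kappa+\frac{2L}t\ \leq\ 8q+3\kappa+\frac{2L}t\ \leq\ \frac{\eps^2}{100}.
\end{align*}
In the last step, each of the three terms is at most $\eps^2/300$. The same bound holds for $\Omega_B$. By Cauchy--Schwarz, \eqref{eq:err} and $\langle1\rangle\geq1/2$,
\[ \mathrm{err}\leq\frac{2\cdot\eps/10}{\sqrt{\langle1\rangle}}+\frac\kappa{\langle1\rangle}<\eps. \]
Fixing all the coins gives a deterministic protocol of cost $\log t$ with error at most $\eps$ under $\mu$, as required.
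\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
We work with the joint distributions of $(R,D_*,F_*,U_*)$, whose values we write as $(\rho,d,F,u)$. Let $\sfP_0(\rho)=\sfP(R=\rho\,|\,F_*=\emptyset)$. The copies are independent given $D$, so
\begin{equation}\label{eq:factor}
\sfP(\rho,d,F,u)=\sfP(d,F,u)\cdot\sfP_0(\rho)\prod_{v\in\clV}\omega^v_\rho(u^v).
\end{equation}
Under $\sfP$, given $I$ and $U_*$, the variable $R$ and the event $\clW$ depend only on the other coordinates, which are independent of $(D_*,F_*)$. Hence
\[ \sfQ(\rho,d,F,u)=\sfP(\rho,d,F,u)\cdot\Psi(\rho,u) \]
for a function $\Psi$ that does not involve $d$ or $F$. When $F=\emptyset$ we have $\sfP(d,\emptyset,u)=\pi_\emptyset\,\mu(d)\prod_v\mu^v(u^v)$. Summing over $u$, we see that $d$ enters only through the factor $\mu(d)$, and so
\begin{equation}\label{eq:anchor}
\sfQ(\rho,d,\emptyset)=\pi_\emptyset\,\mu(d)\,\nu(\rho).
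\end{equation}

We compare $\sfQ$ with the distribution
\[ \sfQ'(\rho,d,F,u)=\sfQ(\rho,d)\,\sfP(F,u\,|\,\rho,d)=\sfP(\rho,d,F,u)\cdot\Psi'(\rho,d),\qquad\Psi'(\rho,d)=\frac{\sfQ(\rho,d)}{\sfP(\rho,d)}. \]
Given $(D,M,U_{\leq i})$, the set $F_i$ has the same distribution under $\sfQ$ as under $\sfP$, because $\clW$ is determined by $U$. By the chain rule and \eqref{eq:budget},
\[ \sfD(\sfQ_{RD_*F_*U_*}\Vert\sfQ')=\frac1k\sum_{i=1}^k\sfD\big(\sfQ_{U_i|DMU_{<i}}\big\Vert\sfP_{U_i|DMU_{<i}}\big)=\frac1k\sfD\big(\sfQ_{U|DM}\big\Vert\sfP_{U|DM}\big)\leq\delta_1. \]
Also $\sfD(\sfQ_{F_*}\Vert\sfP_{F_*})\leq\delta_1$, by Fact \ref{cond} and convexity. Fact \ref{pinsker} now gives
\begin{equation}\label{eq:close}
\Vert\sfQ_{RD_*F_*U_*}-\sfQ'\Vert_1\leq\tau,\qquad|\sfQ(F_*=F)-\pi_F|\leq\tau\quad\text{for all }F.
\end{equation}
Since $\langle1\rangle=\sfQ(F_*=\emptyset)/\pi_\emptyset$ and $\pi_\emptyset\geq1/4$, part (i) follows.

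Let $\omega_F(\rho,d)=\prod_{v\in F}\omega^v_\rho(d^v)$. Sum $\sfQ'$ over $u$ using \eqref{eq:factor}. The weights of the copies outside $F$ average to 1, so
\begin{equation}\label{eq:planted}
\sfQ'(\rho,d,F)=\pi_F\,\mu(d)\,\sfP_0(\rho)\Psi'(\rho,d)\,\omega_F(\rho,d).
\end{equation}
Comparing the case $F=\emptyset$ with \eqref{eq:anchor}, and using \eqref{eq:close}, we get
\begin{equation}\label{eq:transfer}
\sum_{\rho,d}\mu(d)\,\big|\nu(\rho)-\sfP_0(\rho)\Psi'(\rho,d)\big|\leq\frac\tau{\pi_\emptyset}\leq4\tau.
\end{equation}

Now let $|F|=2$, and let $\phi(\rho,d)\in[0,1]$ vanish unless $\omega_\rho^v(d^v)\leq L$ for both $v\in F$. Then $\phi\,\omega_F\leq L^2\leq t^2$. By \eqref{eq:transfer}, \eqref{eq:planted} and \eqref{eq:close}, in this order,
\begin{equation}\label{eq:pair}
\langle\phi\,\omega_F\rangle\leq4t^2\tau+\frac{\bbE_{\sfQ'}[\phi\cdot\one(F_*=F)]}{\pi_F}\leq\kappa+\frac{\bbE_\sfQ[\phi\cdot\one(F_*=F)]}{\pi_F},
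\end{equation}
where we used $1/\pi_F\leq16t^2$.

For part (iii), take $F=\{v,v'\}$ and let $\phi$ be the indicator that both weights are at most $L$. The last fraction in \eqref{eq:pair} is at most $\sfQ(F_*=F)/\pi_F\leq1+16t^2\tau\leq1+\kappa$.

For part (iv), take $F=\{a,b\}$ and multiply this indicator by $\one((d,z_{ab}(\rho))\notin f)$. When $F_*=\{a,b\}$, the inputs of $a$ and $b$ in coordinate $I$ form the pair $D_*$. Under $\sfQ$ the referee's output for these two copies is always valid. So the last fraction in \eqref{eq:pair} is zero.

It remains to prove part (ii). Fix $v$, and let $H=\{u:\omega^v_R(u)>L\}$. This set is determined by $R^v=(I,D_{-I},U^v_{<I},M^v)$, and $\mu^v(H)\leq1/L$. Consider the distribution $\sfQ''=\sfQ_{R^vD_*}\sfP_{U^v_*|D_*}$ of $(R^v,D_*,U^v_*)$. It satisfies
\[ \sfQ''(U^v_*\in H)\leq\frac1L+\frac1{2t}\leq\frac2L. \]
The message $M^v$ has at most $ck$ bits. So by the chain rule and \eqref{eq:budget},
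\begin{align*}
\sfD(\sfQ_{R^vD_*U^v_*}\Vert\sfQ'')&=\frac1k\sfD\big(\sfQ_{U^v|DM^v}\big\Vert\sfP_{U^v|D}\big)\\
&=\frac1k\Big(\sfI(U^v:M^v|D)_\sfQ+\sfD\big(\sfQ_{U^v|D}\big\Vert\sfP_{U^v|D}\big)\Big)\leq c+\delta_1.
\end{align*}
Fact \ref{binary} gives $\sfQ(U^v_*\in H)\leq(c+\delta_1+1)/\log(L/2)\leq q$. By \eqref{eq:close},
\[ \sfQ'(F_*=\emptyset,\ U_*^v\notin H)\geq\pi_\emptyset-q-2\tau. \]
On the other hand, \eqref{eq:factor} and \eqref{eq:transfer} give
\[ \sfQ'(F_*=\emptyset,\ U_*^v\notin H)=\pi_\emptyset\sum_{\rho,d}\mu(d)\,\sfP_0(\rho)\Psi'(\rho,d)\bbE_{u\sim\mu^v}\bom^v_\rho(u)\leq\pi_\emptyset\big(\langle\bom^v\rangle+4\tau\big), \]
since the inner expectation lies in $[0,1]$. Dividing by $\pi_\emptyset\geq1/4$ yields $\langle\bom^v\rangle\geq1-4q-12\tau$.
\end{proof}

%-------------------------------------------

\end{document}
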